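\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The M\"obius Function of the Suzuki Groups,\\ by Counting Fixed Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Downs and Jones which determines the M\"obius function of the subgroup lattice of $Sz(q)$. Their analysis of intersections of maximal subgroups is replaced by a single fixed-point identity, which comes from the partition of $Sz(q)$ into Frobenius kernels.
\end{abstract}

\noindent{\bf MSC classification:} 20D30 (primary); 19A22, 20D06, 20G41 (secondary).

\medskip

\noindent{\bf Key words:} Suzuki group, M\"obius function, group partition, Frobenius group, table of marks.

\section{Introduction}

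The M\"obius function of a finite group $G$ is the unique function $\mu_G$ on its subgroups such that
\begin{equation}\label{mu}
\sum_{L\ge H}\mu_G(L)=\delta_{H,G}\qquad\hbox{for all } H\le G,
\end{equation}
where $\delta_{H,G}$ is $1$ if $H=G$ and $0$ otherwise. Hall~\cite{Hal} used it to count generating sets: his inversion formula shows that a finitely generated group $\Gamma$ has
\begin{equation}\label{hall}
n_\Gamma(G)=\frac{1}{|{\rm Aut}\,G|}\sum_{H\le G}\mu_G(H)\,|{\rm Hom}(\Gamma,H)|
\end{equation}
normal subgroups with quotient isomorphic to $G$. For suitable $\Gamma$ this is a number of regular maps, hypermaps or coverings.

Hall found $\mu_G$ for the groups $L_2(p)$, and Downs~\cite{Dow} for $L_2(q)$. The simple Suzuki groups were treated by Downs and Jones~\cite{DJ14,DJ16}; see also Patassini~\cite{Pat} for the associated Dirichlet polynomial. The proof in~\cite{DJ14} has three stages. The intersections of maximal subgroups are located by a case analysis, the inclusions between twelve families of subgroups are counted, and then (\ref{mu}) is solved recursively. Pierro~\cite{Pie} followed the same plan for the small Ree groups.

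Our purpose is to prove the theorem of Downs and Jones, stated as Theorem~\ref{main} below, without these three stages. We start, as they do, from Suzuki's description~\cite{Suz} of the subgroups of $Sz(q)$. The group is partitioned by the kernels of certain Frobenius subgroups, and a non-identity solvable subgroup singles out exactly one of these kernels. This yields a signed count of fixed cosets which detects solvability (Proposition~\ref{solv}). Adding these counts over the subfields, weighted by the classical M\"obius function, gives equation~(\ref{mu}) for all subgroups $H$ at once. The only other information needed is the order of a few normalisers.

The method has the following antecedents. Numbers of fixed cosets are Burnside's marks, and their connection with $\mu_G$ underlies the idempotent formula of Gluck~\cite{Glu} and Yoshida~\cite{Yos}. Dress~\cite{Dre} showed that in any finite group some integral combination of marks detects solvability. Closest to this paper is the work of Oliver and Segev~\cite[Example~3.7]{OS}, who constructed an action of $Sz(q)$ on an acyclic $2$-complex whose cell stabilisers are the nine subgroups occurring in Proposition~\ref{solv}. That identity is implicit in their work, as one sees by taking Euler characteristics of fixed sets. What we add is a direct proof of it from the partition, and the deduction of $\mu_G$ from it. No result from these four papers is assumed.

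Section~2 lists the facts taken from Suzuki and states the theorem. The proof occupies Sections~3 to~5, and Section~6 gives an application to enumeration.

\section{The Suzuki groups and their components}

Throughout, $e>1$ is odd, $q=2^e$, and $G=Sz(q)\le GL_4(q)$ is the matrix group defined in~\cite{Suz}. The identity subgroup is denoted by $I$, and $\mu$ without a subscript is the classical M\"obius function. Following~\cite{DJ14}, for odd $f$ we put
\[
a_1(f)=2^f+\chi(f)2^{(f+1)/2}+1,\qquad a_2(f)=2^f-\chi(f)2^{(f+1)/2}+1,
\]
where $\chi(f)=1$ if $f\equiv\pm1$ mod~$(8)$ and $\chi(f)=-1$ otherwise. We also put $a_0(f)=2^f-1$.

\subsection{Known properties of $G$}\label{known}

We use the following results of Suzuki~\cite{Suz}; see also~\cite[\S XI.3]{HB}. The last comes from~\cite[Theorems~9 and~10]{Suz}.

\begin{enumerate}
\item[(S1)] $G$ is a non-abelian simple group of order $q^2(q^2+1)(q-1)$.

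\item[(S2)] $G$ has a subgroup $Q$ of order $q^2$ and cyclic subgroups $A_i$ of order $a_i(e)$, for $i=0,1,2$. These four orders are mutually coprime. Call the conjugates of $Q,A_0,A_1,A_2$ the {\sl components\/} of $G$. Then each non-identity element of $G$ lies in exactly one component.

\item[(S3)] The normalisers $F,B_0,B_1,B_2$ of $Q,A_0,A_1,A_2$ are Frobenius groups with these subgroups as kernels. Their complements are cyclic, of orders $q-1,2,4,4$ respectively, and $A_0$ may be chosen to be a complement in $F$.

\item[(S4)] $Q$ has exponent $4$ and contains $q-1$ involutions. The cyclic subgroups of order $2$ form one conjugacy class in $G$, and so do those of order $4$. We fix representatives $C_2$ and $C_4$.

\item[(S5)] If $f\mid e$, the matrices in $G$ with entries in ${\mathbb F}_{2^f}$ form the group $G(f)=Sz(2^f)$. Every non-solvable subgroup of $G$ is conjugate to some $G(f)$ with $1<f\mid e$.
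\end{enumerate}

Recall that if a Frobenius group with kernel $P$ acts on the $|P|$ cosets of a complement, then the non-identity elements of $P$ fix no point, and each element outside $P$ fixes exactly one. No element outside $P$ commutes with a non-identity element of $P$.

Let $P$ be a component. If $P\cap P^g\ne I$ then $P^g=P$, by (S2). Together with (S3) this gives
\begin{equation}\label{TI}
N_G(R)\le N_G(P)\ \hbox{ if } I\ne R\le P,\qquad\quad C_G(x)\le P\ \hbox{ if } 1\ne x\in P.
\end{equation}

\subsection{Subgroups defined over subfields}\label{subfield}

If $1<f\mid e$ then everything in \S\ref{known} applies to $G(f)$. Let $Q(f)$, $A_i(f)$, $F(f)$ and $B_i(f)$ be the subgroups of $G(f)$ which play the roles of $Q$, $A_i$, $F$ and $B_i$.

The numbers $a_1(f)$ and $a_2(f)$ are the norms of the Gaussian integers $(1+\sqrt{-1})^f+1$ and $(1+\sqrt{-1})^f-1$. As $e/f$ is odd, it follows that $a_i(f)$ divides $a_i(e)$ for $i=1,2$, and this is clear for $i=0$. So by (S2) the cyclic group $A_i(f)$ lies in a conjugate of $A_i$, while $Q(f)$ lies in a conjugate of $Q$ by Sylow's theorem.

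(Hence, by (\ref{TI}) and Sylow's theorem, $B_i(f)$ is conjugate to the product of the subgroup of order $a_i(f)$ in $A_i$ with any chosen complement in $B_i$. This is how $B_i(f)$ is defined in~\cite{DJ14}, so our conjugacy classes are the same as those used there.)

Let $\mathcal T$ consist of the subgroups
\[
G(f),\ F(f),\ A_0(f),\ B_0(f),\ B_1(f),\ B_2(f)\quad(1<f\mid e),\qquad C_4,\ C_2,\ I.
\]
Their orders, shown in Table~\ref{tab}, are all different, so no two are conjugate. To see this, compare the $2$-parts and then the odd parts of the orders, noting that for $i=1,2$ the number $a_i(f)-1=2^{(f+1)/2}(2^{(f-1)/2}\pm1)$ determines $f$ and $i$.

\subsection{The M\"obius function of $G$}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l||l|}
\hline
$L$ & $|L|$ & $|N_G(L)|$ & $\mu_G(L)$ & $c(L)$\\
\hline\hline
$G(f)$ & $2^{2f}(2^{2f}+1)(2^f-1)$ & $|L|$ & $\mu(e/f)$ & $\mu(e/f)$\\ \hline
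$F(f)$ & $2^{2f}(2^f-1)$ & $|L|$ & $-\mu(e/f)$ & $-\mu(e/f)$\\ \hline
$B_0(f)$ & $2(2^f-1)$ & $|L|$ & $-\mu(e/f)$ & $-\mu(e/f)$\\ \hline
$A_0(f)$ & $2^f-1$ & $2(q-1)$ & $2\frac{2^e-1}{2^f-1}\mu(e/f)$ & $\mu(e/f)$\\ \hline
$B_1(f)$ & $4a_1(f)$ & $|L|$ & $-\mu(e/f)$ & $-\mu(e/f)$\\ \hline
$B_2(f)$ & $4a_2(f)$ & $|L|$ & $-\mu(e/f)$ & $-\mu(e/f)$\\ \hline
$C_4$ & $4$ & $2q$ & $-2^e\mu(e)$ & $-2\mu(e)$\\ \hline
$C_2$ & $2$ & $q^2$ & $-2^{2e-1}\mu(e)$ & $-\mu(e)$\\ \hline
$I$ & $1$ & $|G|$ & $|G|\mu(e)$ & $\mu(e)$\\ \hline
\end{tabular}
\caption{The subgroups $L\in\mathcal T$, with $1<f\mid e$. The last column is used in Section~\ref{values}.}
\label{tab}
\end{table}

\begin{thm}[Downs and Jones]\label{main}
Let $G=Sz(2^e)$ with $e>1$ odd, and let $H\le G$. If $H$ is conjugate to some $L\in\mathcal T$, then $|N_G(H)|$ and $\mu_G(H)$ have the values shown for $L$ in Table~\ref{tab}. Otherwise $\mu_G(H)=0$.
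\end{thm}

\section{Counting fixed cosets}

For subgroups $H$ and $L$ of a finite group $K$, let $\phi_K(H,L)$ be the number of cosets $Lg$ in $K$ fixed by $H$, that is, with $H\le L^g$. It depends only on the conjugacy classes of $H$ and $L$ in $K$, and
\begin{equation}\label{mark}
\phi_K(H,L)=|N_K(L):L|\cdot\#\{\hbox{conjugates of $L$ in $K$ containing $H$}\}.
\end{equation}
If $L\le M\le K$, then each fixed coset of $L$ lies in a fixed coset of $M$, so
\begin{equation}\label{tower}
\phi_K(H,L)=\sum_{Mg\,:\,H\le M^g}\phi_M(gHg^{-1},L).
\end{equation}

Throughout this section $1<f\mid e$ and $K=G(f)$.

\subsection{Solvable subgroups}

The first lemma is a standard argument for groups with a partition.

\begin{lemma}\label{unique}
Let $I\ne H\le K$. The number of components $P$ of $K$ with $H\le N_K(P)$ and $H\cap P\ne I$ is $1$ if $H$ is solvable, and $0$ if not.
\end{lemma}

\noindent{\sl Proof.} By (S3) the groups $N_K(P)$ are solvable, so we may assume that $H$ is solvable. It then has an abelian normal subgroup $R\ne I$. Let $P$ be the component containing some $x\ne1$ in $R$. By (\ref{TI}), $R\le C_K(x)\le P$ and $H\le N_K(R)\le N_K(P)$, so $P$ is as required.

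If $P'\ne P$ were another such component, then $H\cap P$ and $H\cap P'$ would be normal subgroups of $H$ with trivial intersection, so they would commute. This would give $I\ne H\cap P'\le C_K(x)\le P$, contradicting (S2). \hfill$\square$

\medskip

For each of the four groups $N=F(f),B_0(f),B_1(f),B_2(f)$ choose a Frobenius complement $D_N$, taking $D_{F(f)}=A_0(f)$.

\begin{prop}\label{solv}
If $H\le K$ then
\[
\phi_K(H,I)+\sum_N\bigl(\phi_K(H,N)-\phi_K(H,D_N)\bigr)=
\begin{cases}1&\hbox{if $H$ is solvable,}\\ 0&\hbox{if not.}\end{cases}
\]
\end{prop}

\noindent{\sl Proof.} Each $N$ is the normaliser in $K$ of its kernel, so the cosets of $N$ fixed by $H$ correspond to the conjugates of this kernel normalised by $H$. By (\ref{tower}), applied to $D_N\le N\le K$, the sum over $N$ is therefore
\begin{equation}\label{local}
\sum_P\bigl(1-t(P)\bigr),
\end{equation}
where $P$ runs over the components of $K$ normalised by $H$, and $t(P)$ is the number of points fixed by $H$ in the Frobenius action of $N_K(P)$.

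If $H=I$ then all components occur, and $t(P)=|P|$. Since the components partition the non-identity elements, (\ref{local}) equals $1-|K|$. Adding $\phi_K(I,I)=|K|$ gives $1$.

Now let $H\ne I$, so that $\phi_K(H,I)=0$. If $H\cap P\ne I$ then $t(P)=0$. If $H\cap P=I$ then $H$ embeds in the cyclic group $N_K(P)/P$, so it is generated by one element outside $P$, and $t(P)=1$. Thus (\ref{local}) is the number found in Lemma~\ref{unique}. \hfill$\square$

\subsection{Non-solvable subgroups}

We now pass from $K$ to $G$. Write $\phi=\phi_G$, and for $H\le G$ define
\begin{equation}\label{Phi}
\begin{split}
\Phi_f(H)={}&\phi(H,G(f))-\phi(H,F(f))+\phi(H,A_0(f))-\sum_{i=0}^2\phi(H,B_i(f))\\
&+2\phi(H,C_4)+\phi(H,C_2)-\phi(H,I).
\end{split}
\end{equation}

\begin{prop}\label{nonsolv}
$\Phi_f(H)=1$ if $H$ is conjugate to some $G(h)$ with $1<h\mid f$, and $\Phi_f(H)=0$ otherwise.
\end{prop}

\noindent{\sl Proof.} By (S4) we may replace $C_2$ and the two copies of $C_4$ in (\ref{Phi}) with the complements $D_N$ in $B_0(f)$, $B_1(f)$ and $B_2(f)$. All the second arguments of $\phi$ then lie in $K$, and we apply (\ref{tower}) to each term. By Proposition~\ref{solv}, each coset $Kg$ fixed by $H$ contributes $1-1=0$ to $\Phi_f(H)$ if $H$ is solvable, and $1-0=1$ if not. So $\Phi_f(H)=0$ for solvable $H$, and $\Phi_f(H)=\phi(H,K)$ for non-solvable $H$.

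In the latter case we may take $H=G(h)$ with $1<h\mid e$, by (S5). The group $N_G(H)$ is non-solvable, hence simple by (S5) and (S1), so
\begin{equation}\label{selfnorm}
N_G(G(h))=G(h).
\end{equation}
Suppose that $H$ fixes $Kg$. Then $gHg^{-1}$ is a non-solvable subgroup of $K$, of order $|G(h)|$. Applying (S5) to $K$, we see that $h\mid f$ and $gHg^{-1}=H^k$ for some $k\in K$. Hence $kg\in N_G(H)=H\le K$, so $Kg=K$. Conversely, if $h\mid f$ then $H$ fixes the coset $K$. Thus $\phi(H,K)$ is $1$ if $h\mid f$, and $0$ otherwise. \hfill$\square$

\section{Orders of normalisers}

\begin{lemma}\label{norm}
The values of $|N_G(L)|$ in Table~\ref{tab} are correct.
\end{lemma}

\noindent{\sl Proof.} The case $L=I$ is trivial, and the case $L=G(f)$ is (\ref{selfnorm}). The group $A_0(f)$ is characteristic in a cyclic component conjugate to $A_0$, so by (\ref{TI}) its normaliser is conjugate to $B_0$, of order $2(q-1)$.

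Let $L$ be $F(f)$ or $B_i(f)$, let $R$ be its Frobenius kernel, and put $M=N_G(L)$. Let $P$ be the component of $G$ containing $R$ (see \S\ref{subfield}). As $|L:R|$ is coprime to $|P|$, we have $L\cap P=R$. As $R$ is characteristic in $L$, we have $M\le N_G(P)$ by (\ref{TI}). Choose $y\in L\setminus R$. It centralises no non-identity element of $P$, so the map $x\mapsto x^{-1}y^{-1}xy$ is injective on $M\cap P$. Its values lie in $L\cap P=R$, and therefore $M\cap P=R$.

If $L=B_i(f)$, it follows that $|M:R|\le|N_G(P):P|=|L:R|$, so $M=L$. If $L=F(f)$, let $z$ be one of the $2^f-1$ involutions of $R$. These are permuted by $M$, and $C_M(z)\le M\cap P=R$. Hence $|M|\le(2^f-1)|R|=|L|$, and again $M=L$.

For $C_2$ and $C_4$ we count conjugates, as in~\cite{DJ14}. There are $|G:F|=q^2+1$ conjugates of $Q$. By (S4) each contains $q-1$ subgroups of order $2$ and $(q^2-q)/2$ cyclic subgroups of order $4$. By (S2) and (S4), $C_2$ therefore has $(q^2+1)(q-1)$ conjugates and $C_4$ has $(q^2+1)(q^2-q)/2$. Their normalisers have orders $q^2$ and $2q$. \hfill$\square$

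\section{Determining the values of $\mu_G$}\label{values}

\noindent{\sl Proof of Theorem~\ref{main}.} We claim that for every $H\le G$,
\begin{equation}\label{key}
\sum_{1<f\mid e}\mu(e/f)\,\Phi_f(H)=\delta_{H,G}.
\end{equation}
If $H$ is solvable then every term is $0$, by Proposition~\ref{nonsolv}. Otherwise $H$ is conjugate to some $G(h)$ with $1<h\mid e$. The same proposition then shows that the sum is $\sum_{h\mid f\mid e}\mu(e/f)$, which is $1$ if $h=e$ and $0$ if not.

Substitute (\ref{Phi}) into (\ref{key}). Since $\sum_{1<f\mid e}\mu(e/f)=-\mu(e)$, we obtain
\[
\sum_{L\in\mathcal T}c(L)\,\phi(H,L)=\delta_{H,G},
\]
with the coefficients $c(L)$ shown in the last column of Table~\ref{tab}. Define a function $\nu$ on the subgroups of $G$ to be $c(L)\,|N_G(L):L|$ on the conjugates of each $L\in\mathcal T$, and $0$ elsewhere. By (\ref{mark}), the last equation says that
\[
\sum_{M\ge H}\nu(M)=\delta_{H,G}\qquad\hbox{for all }H\le G.
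\]
This is equation~(\ref{mu}), so $\mu_G=\nu$. Thus $\mu_G$ vanishes outside the classes represented in $\mathcal T$, and
\begin{equation}\label{answer}
\mu_G(L)=c(L)\,|N_G(L):L|\qquad(L\in\mathcal T).
\end{equation}
Inserting the orders from Lemma~\ref{norm} gives the fourth column of Table~\ref{tab}. \hfill$\square$

\section{Application to enumeration}

The normalisers cancel when (\ref{answer}) is substituted into (\ref{hall}), so Section~4 is not needed for enumeration. Indeed, $L$ has $|G:N_G(L)|$ conjugates, and $|{\rm Aut}\,G|=e|G|$ by~\cite{Suz}. Writing $w(L)=|{\rm Hom}(\Gamma,L)|/|L|$, we find that
\[
\begin{split}
n_\Gamma(G)=\frac1e\sum_{1<f\mid e}\mu(e/f)\Bigl(&w(G(f))-w(F(f))+w(A_0(f))-\sum_{i=0}^2w(B_i(f))\\
&+2w(C_4)+w(C_2)-w(I)\Bigr).
\end{split}
\]
For example, if $\Gamma$ is free of rank $2$ then $w(L)=|L|$, and the expression in brackets is $s^5-s^4-9s+2$ with $s=2^f$. This vanishes when $f=1$, and $\sum_{f\mid e}\mu(e/f)=0$, so we recover the formula
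\[
n_\Gamma(G)=\frac1e\sum_{f\mid e}\mu(e/f)\,2^f(2^{4f}-2^{3f}-9)
\]
of~\cite{DJ14} for the number of regular dessins with automorphism group $Sz(2^e)$.

\end{document}
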